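\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Linear recurrences in Presburger arithmetic]{Decidable and undecidable expansions of Presburger arithmetic by linear recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the simple linear recurrence sequences whose set of values can be added to Presburger arithmetic without losing decidability. This is deduced from an undecidability criterion that restricts neither the number nor the multiplicity of the dominant roots.
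\end{abstract}

\maketitle

\section{Introduction}

Our results rest on one undecidability criterion, which extends theorems of Hieronymi and Schulz \cite{HS} and of Karimov, Nieuwveld and Ouaknine \cite{KNO}. By a \emph{recurrence} we mean a sequence $u:\N\to\Z$ of the form $u(n)=\sum_\lambda P_\lambda(n)\lambda^n$, where the \emph{roots} $\lambda$ are finitely many distinct nonzero algebraic integers and the $P_\lambda$ are nonzero polynomials. It is \emph{simple} if all $P_\lambda$ are constant, and \emph{non-degenerate} if no quotient of two distinct roots is a root of unity. Its \emph{growth rate} is $\rho=\max|\lambda|$, and the roots of modulus $\rho$ are \emph{dominant}. The \emph{leading roots} are those dominant roots for which $\deg P_\lambda$ is largest, say equal to $d$. Keeping only their terms of degree $d$ gives
$$
u(n)=n^d\rho^n\big(f(n)+o(1)\big)
$$
for a trigonometric polynomial $f:\Z\to\R$, the \emph{leading part} of $u$.

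\begin{thmA}
Let $u_1,\dots,u_r$ be non-degenerate recurrences with growth rates $\rho_j>1$ and leading parts $f_j$, and let $U=\N\cap\bigcup_j u_j(\N)$. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $f_1$ takes a positive value and $u_1$ has at least two leading roots;
\item[(ii)] $f_1$ and $f_2$ each take a positive value, and $\rho_1,\rho_2$ are multiplicatively independent.
\end{itemize}
Then the theory of $(\N,+,U)$ is undecidable.
\end{thmA}

Karimov, Nieuwveld and Ouaknine ask for which sequences $u$, and in particular for which recurrences, the expansion of $(\N,+)$ by the set $\N\cap u(\N)$ or by the function $u^+=\max(u,0)$ is decidable \cite[Section 1]{KNO}. They treat recurrences of order two, and they prove undecidability for non-degenerate recurrences with exactly two dominant roots, neither of them repeated. Theorem A removes both restrictions on the dominant roots. Since it asks almost nothing of the remaining $u_j$, it also reaches the roots that are not dominant.

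A \emph{Perron number} is a real algebraic integer $\theta>1$ whose other conjugates have modulus less than $\theta$. We say that a finite set of algebraic numbers is of \emph{Perron type} if there are a Perron number $\theta$ and an integer $L\geq1$ such that the $L$-th power of each member is conjugate to one of $1,\theta,\theta^2,\dots$.

\begin{thmB}
Let $u$ be a non-degenerate recurrence that is positive on a set of positive upper density. If the theory of $(\N,+,\N\cap u(\N))$ is decidable, then the set of roots of $u$ is of Perron type. In particular, the theory is undecidable whenever $u$ has more than one dominant root.
\end{thmB}

The positivity assumption is automatic when $u\neq0$ has no positive real dominant root, because the leading part is then almost periodic with mean zero. An example with four dominant roots is $\operatorname{Re}\big((1+8i)^n+(4+7i)^n\big)$.\\

For simple recurrences, degenerate or not, we answer the question completely. Given finitely many of them, choose $L\geq 1$ such that the $L$-th powers of all their roots generate a torsion-free group. The \emph{sections} of $u$ are the recurrences $u(Ln+c)$ with $0\leq c<L$. The \emph{essential roots} are the roots of those sections that are unbounded above.

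\begin{thmC}
For simple recurrences $u_1,\dots,u_k$ the following are equivalent:
\begin{itemize}
\item[(i)] the theory of $(\N,+,\N\cap u_1(\N),\dots,\N\cap u_k(\N))$ is decidable;
\item[(ii)] the theory of $(\N,+,u_1^+,\dots,u_k^+)$ is decidable;
\item[(iii)] the set of essential roots is of Perron type.
\end{itemize}
\end{thmC}

The decidability in Theorem C is a consequence of a theorem of Sem\"enov \cite{Sem}. What is new is that his theorem accounts for every decidable case. For two geometric progressions, Theorem C is the undecidability theorem of \cite{HS} for two sets of powers. We do not obtain a full classification when roots are repeated; see Section 4.\\

Point counts give a concrete instance. Let $X$ be a smooth, projective, geometrically connected curve over $\F_q$. Recall that $X$ is supersingular if each of its Frobenius eigenvalues is $\sqrt q$ times a root of unity.

\begin{thmD}
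The theory of $(\N,+,\{\#X(\F_{q^n}):n\geq1\})$ is decidable if and only if $X$ is supersingular.
\end{thmD}

We comment on the proof of Theorem A and on what it owes to others. The basic idea is due to Hieronymi and Tychonievich \cite{HT}. They treat a dense set that is enumerated in order type $\omega$ as a scheme of approximations. The best approximations of a real parameter can then be prescribed one after another with so much freedom that the parameter stores an arbitrary sequence. A construction of this kind is carried out in the integers in \cite{HS}, and we take from there the device of reading the errors of all approximations at one common scale. The method of \cite{HS} is developed further in \cite{KNO}. In our proof the parameter is a point of a torus, which describes the shape of $U$ near some large scale. It is approximated by hypersurfaces on which two elements of $U$ have a fixed rational ratio.

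There are two obstacles. First, $U$ does not come with its enumeration, and a term $u(n)$ for which $f(n)$ is tiny appears far below its expected place. With two leading roots, Baker's theorem gives $|f(n)|\geq n^{-C}$ for large $n$, but no such bound is known in general. We remove the misplaced terms by a first-order condition (Lemma \ref{filter}). Second, the hypersurfaces may cross or coincide, so that one approximation can bring others with it. For this reason our induction carries a set of positive measure in place of an interval (Proposition \ref{coding}).\\

Section 2 introduces the torus and relates it to $U$. Theorems A to D are proved in Section 3. Section 4 discusses the hypotheses of Theorems B and C.

\subsection*{Notation} We let $\N=\{0,1,2,\dots\}$ and $\ee(s)=\exp(2\pi i s)$. Lebesgue measure is written $|\cdot|$. We pass freely between $(\N,+,U)$ and $(\Z,<,+,U)$, which interpret each other. Changing a set by finitely many elements does not affect its definability.

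\section{Definitions}

Throughout this section, $u_1,\dots,u_r$ are non-degenerate recurrences with growth rates $\rho_j>1$, and $U=\N\cap\bigcup_ju_j(\N)$. Put $\ell_j=\log\rho_j$. After multiplying each leading part by a positive constant, we have
\begin{equation}\label{asym}
u_j(n)=(\ell_jn)^{d_j}e^{\ell_jn}\big(f_j(n)+o(1)\big),\qquad f_j(n)=\sum_{k=1}^{k_j}a_{jk}\,\ee(\omega_{jk}n),
\end{equation}
where $a_{jk}\neq0$ and $\omega_{jk}-\omega_{jk'}$ is irrational for $k\neq k'$. We use two consequences of the Subspace Theorem.

\begin{fact}[\cite{Ev,PS}; a proof is given in the appendix of \cite{FH}]\label{growth}
Let $w(n)=\sum_\lambda P_\lambda(n)\lambda^n$, where the $P_\lambda$ are nonzero polynomials with algebraic coefficients and the $\lambda$ are nonzero algebraic integers, no two of which have a root of unity as quotient. If $\rho=\max|\lambda|>1$, then $w(n)\neq0$ for large $n$, and $\log|w(n)|=n\log\rho+o(n)$.
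\end{fact}

\begin{fact}[\cite{ESS}]\label{zeros}
Let $c_1,\dots,c_k,\zeta_1,\dots,\zeta_k$ be nonzero complex numbers such that no $\zeta_i/\zeta_j$ with $i\neq j$ is a root of unity. Then the number of $m\in\Z$ with $\sum_ic_i\zeta_i^m=0$ is bounded in terms of $k$ alone.
\end{fact}

Let $\mathcal I=\{(j,k):1\leq j\leq r,\ 0\leq k\leq k_j\}$. Define $v\in\R^{\mathcal I}$ by $v_{j0}=1/\ell_j$ and $v_{jk}=\omega_{jk}/\ell_j$ for $k\geq1$. The closure of the image of $\R v$ in $\R^{\mathcal I}/\Z^{\mathcal I}$ is a torus $E/\Lambda$, where $E$ is a linear subspace containing $v$ and $\Lambda=E\cap\Z^{\mathcal I}$ is a lattice in $E$. Let $\mu$ be the Haar probability measure of this torus. We identify subsets of $E/\Lambda$ with $\Lambda$-invariant subsets of $E$. By the Kronecker--Weyl theorem, every closed $Z\subseteq E/\Lambda$ satisfies
\begin{equation}\label{weyl}
\limsup_{H\to\infty}\ \sup_{x\in E}\ \frac1H\big|\{t\in[0,H]:x+tv\in Z\}\big|\leq\mu(Z).
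\end{equation}
No coordinate $x_{j0}$ vanishes identically on $E$. So we can fix $\kappa^*\in\Lambda$ with $\kappa^*_{j0}\neq0$ for every $j$.

\begin{defn}
A \textbf{branch} is a pair $\alpha=(j,m)$ with $1\leq j\leq r$ and $m\in\Z$. For $x\in\R^{\mathcal I}$ put
\begin{gather*}
h_\alpha(x)=\ell_j(m-x_{j0}),\qquad
\varphi_\alpha(x)=\sum_{k=1}^{k_j}a_{jk}\,\ee\big(x_{jk}+\omega_{jk}(m-x_{j0})\big),\\
b_\alpha(x)=e^{h_\alpha(x)}\varphi_\alpha(x).
\end{gather*}
We call $h_\alpha(x)$ the \textbf{height} of $\alpha$ at $x$.
\end{defn}

We have $h_{j,m}(0)=\ell_jm$ and $\varphi_{j,m}(0)=f_j(m)$. For $t\in\R$ and $\kappa\in\Z^{\mathcal I}$,
\begin{align}
h_\alpha(x+tv)&=h_\alpha(x)-t,&\varphi_\alpha(x+tv)&=\varphi_\alpha(x),\label{flow}\\
h_{j,m}(x+\kappa)&=h_{j,m-\kappa_{j0}}(x),&\varphi_{j,m}(x+\kappa)&=\varphi_{j,m-\kappa_{j0}}(x).\label{deck}
\end{align}
Since $\R v+\Lambda$ is dense in $E$, the analytic functions $\varphi_\alpha$ are real on $E$. They and their first two derivatives are bounded uniformly in $\alpha$. At any point, only boundedly many branches have their height in a given interval of length one.

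\begin{lem}\label{few}
There is $N_0\geq 1$ such that for every $D>0$ there is $\eps(D)>0$ with the following property. For every $x\in E$ and every interval of length $D$, at most $N_0$ branches $\alpha$ have $h_\alpha(x)$ in this interval and $|\varphi_\alpha(x)|<\eps(D)$.
\end{lem}
\begin{proof}
Fix $j$ and put $G(y,m)=\sum_ka_{jk}\ee(y_k+\omega_{jk}m)$ for $y\in(\R/\Z)^{k_j}$. By Fact \ref{zeros} there is $N_j$ such that $G(y,\cdot)$ has at most $N_j$ integer zeros for every $y$. Hence, for each set of $N_j+1$ integers $m\in[0,D/\ell_j]$, the maximum of $|G(y,m)|$ over this set is a positive continuous function of $y$. By compactness these finitely many functions have a common positive lower bound. Every sequence $m\mapsto\varphi_{j,m_0+m}(x)$ has the form $G(y,\cdot)$, so $N_0=1+\sum_jN_j$ works.
\end{proof}

The next definition expresses that the numbers $b_\alpha(x)$ describe $U$ at arbitrarily large scales.

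\begin{defn}\label{realised}
Let $R>1$. A point $x\in E$ is \textbf{$R$-realized} if there are reals $Y_\nu\to\infty$, integers $n_{\nu,j}\to\infty$ and a finite set $\mathcal F$ of branches such that, with $u^\nu_{j,m}=u_j(m+n_{\nu,j})$,
\begin{itemize}
\item[(1)] $u^\nu_\alpha/Y_\nu\to b_\alpha(x)$ and $f_j(m+n_{\nu,j})\to\varphi_\alpha(x)$ for every branch $\alpha=(j,m)$,
\item[(2)] $U\cap[Y_\nu,RY_\nu]\subseteq\{u^\nu_\alpha:\alpha\in\mathcal F\}$ for all large $\nu$.
\end{itemize}
The point $x$ is \textbf{generic} if every integer linear combination of the $b_\alpha$ that vanishes at $x$ vanishes on all of $E$.
\end{defn}

By analyticity, almost every point of $E$ is generic.

\begin{lem}\label{ae}
For every $R>1$, almost every $x\in E$ is $R$-realized.
\end{lem}
\begin{proof}
For $t>1$ define $x(t)\in\R^{\mathcal I}$ by $x(t)_{jk}=(t-d_j\log t)v_{jk}$. Then $\varphi_{j,n}(x(t))=f_j(n)$, and \eqref{asym} becomes
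\begin{equation}\label{scale}
e^{-t}u_j(n)=(\ell_jn/t)^{d_j}\,e^{h_{j,n}(x(t))}\big(f_j(n)+o(1)\big)\qquad(n\to\infty).
\end{equation}
By Fact \ref{growth} there is a function $H_0(T)\geq0$ with $H_0(T)=o(T)$ such that $|\log u_j(n)-\ell_jn|\leq H_0(T)$ whenever $e^T\leq u_j(n)\leq e^{2T}$. Put $H=H(T)=H_0(T)+\log R+\sqrt T$. For large $T$ and $t\in[T,T+H]$,
\begin{equation}\label{range}
u_j(n)\in[e^t,Re^t]\quad\text{implies}\quad\ell_jn\in[T-H,T+2H].
\end{equation}
By Dirichlet's theorem there are $T_\nu\to\infty$ such that all the numbers $d_jv_{jk}\log T_\nu$ tend to $0$ modulo $1$. Let $J_\nu=[T_\nu,T_\nu+H(T_\nu)]$. As $H(T)=o(T)$, the difference $x(t)-tv$ tends to $0$ modulo $\Z^{\mathcal I}$, uniformly for $t\in J_\nu$.

Fix $D>0$. Call $t$ \emph{spoiled} if $u_j(n)\in[e^t,Re^t]$ for some $j,n$ with $|f_j(n)|<\eps(D)$. Each such pair $(j,n)$ spoils an interval of length $\log R$. By \eqref{range} and Lemma \ref{few} at the point $0$, at most $N_0(3H(T_\nu)/D+1)$ pairs spoil points of $J_\nu$. Let $Z_i$ be the closure in $E/\Lambda$ of
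$$
\{tv:\ t\in J_\nu\text{ for some }\nu\geq i,\ t\text{ is not spoiled}\}.
$$
By \eqref{weyl}, $\mu(Z_i)\geq1-3N_0(\log R)/D$. The sets $Z_i$ decrease, so their intersection satisfies the same bound.

Let $x$ lie in this intersection. After passing to a subsequence, there are unspoiled $t_\nu\in J_\nu$ and $\kappa^\nu\in\Z^{\mathcal I}$ with $x(t_\nu)-\kappa^\nu\to x$. Put $Y_\nu=e^{t_\nu}$ and $n_{\nu,j}=\kappa^\nu_{j0}$. Then $\ell_jn_{\nu,j}/t_\nu\to1$, and (1) follows from \eqref{deck} and \eqref{scale}. Suppose that $\nu$ is large and $u_j(n)\in[Y_\nu,RY_\nu]$. Then $|f_j(n)|\geq\eps(D)$, and $\ell_jn/t_\nu$ is close to $1$ by \eqref{range}. So \eqref{scale} bounds $|h_{j,n}(x(t_\nu))|$ independently of $\nu$. Hence $|n-n_{\nu,j}|$ is bounded, which gives (2). Letting $D\to\infty$ finishes the proof.
\end{proof}

We now remove the misplaced terms. An element of $U$ is kept if it begins a long solution of a suitable recurrence relation inside $U$.

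\begin{lem}\label{filter}
Let $c>0$. There are a set $U'\subseteq U$ definable in $(\N,+,U)$, a real $\eps>0$ and an integer $C\geq1$ with the following property. Let $R>1$, and let $x$ be generic and $CR$-realized, with the notation of Definition \ref{realised}. Then
\begin{itemize}
\item[(i)] if $\varphi_\alpha(x)>c$, then $u^\nu_\alpha\in U'$ for all large $\nu$;
\item[(ii)] for all large $\nu$, every element of $U'\cap[Y_\nu,RY_\nu]$ equals $u^\nu_\alpha$ for some $\alpha\in\mathcal F$ with $\varphi_\alpha(x)\geq\eps$ and $b_\alpha(x)\geq1$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\prod_{i=1}^s(X-\lambda_i)$ be the product of the characteristic polynomials of $u_1,\dots,u_r$, and put $N=s(N_0+1)$. By Dirichlet's theorem there is $L\geq1$ such that $\rho_j^L\geq4$ and
$$
|f_j(n+kL)-f_j(n)|\leq c/4\qquad(1\leq j\leq r,\ n\in\Z,\ 0\leq k<N).
$$
The polynomial $\chi=\prod_i(X-\lambda_i^L)$ has integer coefficients and a nonzero constant term. Every sequence $k\mapsto u_j(n+kL)$ satisfies the recurrence relation with characteristic polynomial $\chi$. Take an integer $C\geq2\max_j\rho_j^{LN}$. A \emph{chain} is a sequence $y_0<\dots<y_{N-1}$ in $U$ that satisfies this relation and has $y_{N-1}\leq Cy_0$. Let $U'$ be the set of first terms of chains. It is definable.

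If $n$ is large and $f_j(n)>c$, then $u_j(n)>0$ and
$$
\tfrac12\rho_j^{kL}<u_j(n+kL)/u_j(n)<2\rho_j^{kL}\qquad(0\leq k<N).
$$
So $u_j(n)$ begins a chain. This proves (i).

All terms of a chain that begins in $[Y_\nu,RY_\nu]$ lie in $[Y_\nu,CRY_\nu]$. For large $\nu$ such a chain therefore has the form $(u^\nu_{\alpha_k})_{k<N}$ with distinct $\alpha_k\in\mathcal F$. As $\mathcal F$ is finite, it suffices for (ii) to consider a tuple $(\alpha_k)$ that arises in this way for infinitely many $\nu$. In the limit we get
$$
1\leq b_{\alpha_0}(x)\leq b_{\alpha_k}(x)\leq Cb_{\alpha_0}(x)\qquad(0\leq k<N),
$$
and the numbers $b_{\alpha_k}(x)$ satisfy the recurrence relation. Since $x$ is generic, the functions $b_{\alpha_k}$ satisfy it on all of $E$.

Let $\beta$ be one of the $\alpha_k$ of greatest height at $x$, and put $h=h_\beta(x)$. In the rest of the proof, constants are independent of $x$, $R$ and the tuple. By \eqref{deck} and Lemma \ref{few}, there is $i\in\{0,\dots,N_0\}$ such that $x'=x+i\kappa^*$ satisfies $|b_\beta(x')|\gg e^h$. On the other hand, $|b_\alpha(x')|\ll e^{h_\alpha(x)}$ for every branch $\alpha$.

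Divide $0,\dots,N-1$ into $N_0+1$ blocks of $s$ consecutive indices. The recurrence relation can be solved in both directions. So for each block, $b_\beta$ is a linear combination, with bounded coefficients, of the $b_{\alpha_k}$ with $k$ in that block. Evaluating at $x'$, we find a constant $D>0$ such that every block contains an index $k$ with $h-D\leq h_{\alpha_k}(x)\leq h$. By Lemma \ref{few}, one of these $N_0+1$ indices has $|\varphi_{\alpha_k}(x)|\geq\eps(D)$. Therefore
$$
\varphi_{\alpha_0}(x)\geq e^{-h}b_{\alpha_0}(x)\geq C^{-1}e^{-h}b_{\alpha_k}(x)\geq C^{-1}e^{-D}\eps(D),
$$
and we let $\eps$ be the last quantity.
\end{proof}

\begin{defn}
Let $\eta>0$. A family of finite subsets of $\Z$ is \textbf{$\eta$-universal} if for every non-empty finite $S\subseteq(1,1+\eta)$ and every $\delta>0$ there are arbitrarily large reals $Y$ for which the family has a member $V$ with $Y^{-1}V$ at Hausdorff distance at most $\delta$ from $S$.
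\end{defn}

\begin{lem}\label{graphs}
If $(\Z,<,+,U)$ defines an $\eta$-universal family, then its theory is undecidable.
\end{lem}
\begin{proof}
Given a member $V$ and integers $m_1,m_2,m_3$, consider the set $\{a\in V:a<m_1\}$. Identify $a$ and $a'$ if $|a-a'|\leq m_3$. Join them by an edge if $|a+a'+m_2-a''|\leq m_3$ for some $a''\in V$. That this describes a graph is a first-order condition on the parameters, and every graph obtained is finite.

Every finite graph is obtained. Suppose its vertices are $1,\dots,k$, and let
$$
P=\{3^i:1\leq i\leq k\}\cup\{3^{k+1}+3^i+3^j:\{i,j\}\text{ is an edge}\}.
$$
Take $\sigma>0$ so small that $S=1+\sigma P\subseteq(1,1+\eta)$. Choose $V$ and $Y$ for $S$ and $\delta=\sigma/100$, with $W=\sigma Y\geq100$. Then $V$ is at Hausdorff distance at most $W/100$ from $Y+WP$. By uniqueness of ternary expansions, the parameters
$$
m_1=\lfloor Y+3^{k+1}W\rfloor,\qquad m_2=\lfloor3^{k+1}W-Y\rfloor,\qquad m_3=\lfloor W/5\rfloor
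$$
give the required graph. So the theory of finite graphs, which is undecidable (see \cite{ELTT}), reduces to the theory of $(\Z,<,+,U)$.
\end{proof}

\section{Proofs}

\subsection*{Proof of Theorem A}
We keep the notation of Section 2. From now on all functions are restricted to $E$, and balls, gradients and Lebesgue measure refer to $E$. By Lemma \ref{graphs}, it suffices to define an $\eta$-universal family for some $\eta>0$.\\

We first find branches $\alpha_0,\beta_0$ such that $b_{\alpha_0}$ and $b_{\beta_0}$ are positive at $0$ and not proportional. In case (i), almost periodicity gives $m$ and $l\geq1$ with $f_1(m)>0$ and $f_1(m+l)>0$. Take $\alpha_0=(1,m)$ and $\beta_0=(1,m+l)$. If $b_{\beta_0}=ab_{\alpha_0}$, then evaluation at the multiples of $\kappa^*$ shows that $\rho_1^lf_1(n+l)=af_1(n)$ for all $n\in m+\kappa^*_{10}\Z$. The numbers $\ee(\omega_{1k}\kappa^*_{10})$ are distinct, so $\rho_1^l\ee(\omega_{1k}l)=a$ for every $k$. This contradicts non-degeneracy, since $k_1\geq2$.

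In case (ii) we may assume, by the first case, that $u_1$ and $u_2$ have one leading root each. Then $|f_1|$ and $|f_2|$ are constant. Take $\alpha_0=(1,m)$ and $\beta_0=(2,m')$ with $f_1(m)>0$ and $f_2(m')>0$. If the two functions were proportional, then comparing absolute values at $0$ and at $\kappa^*$ would give $\ell_1\kappa^*_{10}=\ell_2\kappa^*_{20}$. This contradicts multiplicative independence.

Choose $c>0$ and an open ball $B_0$ around $0$ on which $\varphi_{\alpha_0},\varphi_{\beta_0}>c$. By analyticity, $b_{\beta_0}/b_{\alpha_0}$ is not constant on $B_0$. So its values there include an interval $[\tau_1,\tau_2]$ with $0<\tau_1<\tau_2$. Let $U'$, $\eps$ and $C$ be given by Lemma \ref{filter}, where we may assume $\eps\leq c$. As the $\varphi_\alpha$ are bounded, there is $\Delta$ such that, at every point,
$$
\varphi_\alpha,\varphi_\beta\geq\eps\ \text{ and }\ \tau_1\leq b_\beta/b_\alpha\leq\tau_2+2\quad\text{imply}\quad|h_\alpha-h_\beta|\leq\Delta-1.
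$$
Call a pair of branches $\gamma=(\alpha,\beta)$ \textbf{admissible} at $x$ if $\varphi_\alpha(x),\varphi_\beta(x)\geq\eps/2$ and $|h_\alpha(x)-h_\beta(x)|\leq\Delta$. This is a closed condition on $x$, invariant under translation by $\R v$. For a number $\tau\in[\tau_1,\tau_2]$ to be fixed shortly, put
$$
g_\gamma=b_\beta-\tau b_\alpha,\qquad h_\gamma=h_\alpha.
$$
Note that $g_\gamma(x+tv)=e^{-t}g_\gamma(x)$. The following hold uniformly in $x$:
\begin{itemize}
\item[(P1)] only boundedly many pairs that are admissible at $x$ have $h_\gamma(x)$ in a given interval of length one;
\item[(P2)] if $\gamma$ is admissible at $x$, then the first and second derivatives of $g_\gamma$ are $O(e^{h_\gamma(x)})$ on the unit ball around $x$.
\end{itemize}

\begin{lem}\label{trans}
There are a rational $\tau\in[\tau_1,\tau_2]$ and $c_1>0$ such that
$$
\max\big(|g_\gamma(x)|,\|\nabla g_\gamma(x)\|\big)>c_1e^{h_\gamma(x)}
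$$
whenever $\gamma$ is admissible at $x$.
\end{lem}
\begin{proof}
Let $Q\subseteq E$ be compact with $Q+\Lambda=E$. By \eqref{flow} and \eqref{deck}, we need only consider $x$ in the compact set
$$
Q_\gamma=\{x\in Q:\gamma\text{ is admissible at }x\text{ and }h_\gamma(x)=0\}.
$$
Only finitely many $Q_\gamma$ are non-empty. The quotient $b_\beta/b_\alpha$ is smooth near $Q_\gamma$. By Sard's theorem, its values at its critical points in $Q_\gamma$ form a compact null set. Choose a rational $\tau\in[\tau_1,\tau_2]$ outside these finitely many sets. Then $g_\gamma$ and $\nabla g_\gamma$ have no common zero in $Q_\gamma$, and compactness gives $c_1$.
\end{proof}

Fix this $\tau$. We call $\gamma=(\alpha,\beta)$ a \textbf{close approximation} of $x$, with \textbf{error} $g_\gamma(x)$, if
$$
\varphi_\alpha(x),\varphi_\beta(x)\geq\eps,\qquad b_\alpha(x)\geq1,\qquad1\leq g_\gamma(x)\leq2.
$$
These take the place of the best approximations in \cite{HT}. Their heights $h_\gamma(x)$ are bounded below by a constant. By the choice of $\Delta$, every sufficiently small $r_0\in(0,1]$ has the following property:
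\begin{itemize}
\item[(P3)] if $\gamma$ is a close approximation of $x$ and $\|x'-x\|\leq r_0$, then $\gamma$ is admissible at $x'$ and $|h_\gamma(x')-h_\gamma(x)|\leq1$.
\end{itemize}

\begin{lem}\label{rare}
If $r_0$ is small enough, then the following hold for every $x\in E$.
\begin{itemize}
\item[(i)] Let $\gamma$ be admissible at $x$, let $0<r'\leq r_0$ and let $a>0$. The proportion of the ball of radius $r'$ around $x$ on which $|g_\gamma|\leq a$ is $O(ae^{-h_\gamma(x)}/r')$, with a uniform constant.
\item[(ii)] Let $n(M,T)$ be the number of pairs $\gamma$ admissible at $x$ such that $-T\leq h_\gamma(x)\leq0$ and $|g_\gamma(x)|\leq e^{h_\gamma(x)-M}$. Then
$$
\lim_{M\to\infty}\ \limsup_{T\to\infty}\ n(M,T)/T=0.
$$
\end{itemize}
\end{lem}
\begin{proof}
(i) Write $h=h_\gamma(x)$. We may assume that $ae^{-h}\leq r'$ and that $|g_\gamma|\leq a$ somewhere on the ball. By (P2), $|g_\gamma(x)|\ll r'e^h$. For small $r_0$, Lemma \ref{trans} then gives $\|\nabla g_\gamma(x)\|>c_1e^h$. Again by (P2), the derivative of $g_\gamma$ in the direction of $\nabla g_\gamma(x)$ is at least $c_1e^h/2$ throughout the ball. So each line in this direction meets the set in question in length at most $4ae^{-h}/c_1$. Now apply Fubini's theorem.

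(ii) Let $Z_M$ be the set of points at which some admissible pair has $0\leq h_\gamma\leq1$ and $|g_\gamma|\leq e^{1-M}$. It is $\Lambda$-invariant. Only finitely many pairs contribute on any bounded set, independently of $M$. Hence $Z_M$ is closed, and at each point of $\bigcap_MZ_M$ some admissible pair has $g_\gamma=0$. Such a $g_\gamma$ is not identically zero, by Lemma \ref{trans}, so its zero set is null. Thus $\mu(Z_M)\to0$.

If $\gamma$ is counted by $n(M,T)$, then $x-tv\in Z_M$ for all $t\in[-h_\gamma(x),1-h_\gamma(x)]$. By (P1) these intervals have bounded overlap, so
$$
n(M,T)\ll\big|\{t\in[0,T+1]:x-tv\in Z_M\}\big|.
$$
The claim follows from \eqref{weyl}.
\end{proof}

Put $\gamma_0=(\alpha_0,\beta_0)$ and fix $z\in B_0$ with $g_{\gamma_0}(z)=0$. The pair $\gamma_0$ is admissible at $z$. We shall create close approximations by placing a point very near $z-tv$ for large $t$. Other hypersurfaces $g_\gamma=0$ may pass through $z$, and we choose $\eta$ so that they do no harm.

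Let $\mathcal Z$ be the set of pairs $\gamma$ that are admissible at $z$ and have $g_\gamma(z)=0$. For $\gamma\in\mathcal Z$ let $L_\gamma$ be the differential of $g_\gamma$ at $z$, and write $L_0=L_{\gamma_0}$. By (P2) and Lemma \ref{trans}, $\|L_\gamma\|\asymp e^{h_\gamma(z)}$. So $L_\gamma\xi\to0$ as $h_\gamma(z)\to-\infty$, for every $\xi\in E$. In a fixed ball, the set of $\xi$ with $|L_\gamma\xi|\leq e^{h_\gamma(z)/2}$ has measure $O(e^{-h_\gamma(z)/2})$. By (P1) and the Borel--Cantelli lemma, $|L_\gamma\xi|\to\infty$ as $h_\gamma(z)\to\infty$, for almost every $\xi$. Moreover, almost every $\xi$ satisfies $L_\gamma\xi\neq L_0\xi$ whenever $L_\gamma\neq L_0$. Consequently, for all small $\eta>0$ the cone
$$
\mathcal C=\big\{\xi:\ L_0\xi>0,\ |L_\gamma\xi-L_0\xi|>\eta L_0\xi\text{ for all }\gamma\in\mathcal Z\text{ with }L_\gamma\neq L_0\big\}
$$
has positive measure.

By (P1), (P3), Lemma \ref{rare}(i) with $r'=r_0$ and $a=2$, and the Borel--Cantelli lemma, almost every point has only finitely many close approximations. Almost no point has one with error exactly $1$, because no $g_\gamma$ is identically $1$. We can therefore fix $\eta\in(0,1)$ so small that $\mathcal C$ has positive measure, and so does the set of points that have no close approximation with error in
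$$
I=[1,1+\eta].
$$
The \textbf{marks} of $x$ are those errors of close approximations of $x$ that lie in $I$.

\begin{prop}\label{coding}
Let $S$ be finite and $\delta>0$, with $(s-\delta,s+\delta)\subseteq I$ for all $s\in S$. Let $\Omega(S)$ be the set of $x\in E$ such that
\begin{itemize}
\item[(I)] every mark of $x$ is at distance less than $\delta$ from some element of $S$,
\item[(II)] for every $s\in S$ there is $\gamma=(\alpha,\beta)$ with $\varphi_\alpha(x),\varphi_\beta(x)>c$, $b_\alpha(x)>1$ and $|g_\gamma(x)-s|<\delta$.
\end{itemize}
Then $\mu(\Omega(S))>0$.
\end{prop}
\begin{proof}
The set $\Omega(S)$ is Borel and $\Lambda$-invariant. We fix $\delta$ and use induction on the size of $S$. The case $S=\emptyset$ holds by the choice of $\eta$. Suppose that $\mu_0=\mu(\Omega(S))>0$, and let $s$ be a further point with $(s-\delta,s+\delta)\subseteq I$.

Since $\mathcal C$ is a cone of positive measure, there is $A>0$ such that
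$$
\Xi=\{\xi\in\mathcal C:\ |L_0\xi-s|<\delta,\ \|\xi\|<A\}
$$
has positive measure. For $\xi\in\Xi$ and $t\geq 0$ with $Ae^{-t}\leq r_0$, put $x_{t,\xi}=z-tv+e^{-t}\xi$. Then
\begin{equation}\label{blowup}
g_\gamma(x_{t,\xi})=e^tg_\gamma(z+e^{-t}\xi).
\end{equation}
By (P3), every close approximation $\gamma$ of $x_{t,\xi}$ is admissible at $z$ and satisfies
\begin{equation}\label{heights}
|h_\gamma(x_{t,\xi})-h_\gamma(z)-t|\leq1.
\end{equation}
There is $K>0$, independent of $t$, such that
\begin{itemize}
\item[(A)] $|g_\gamma(x_{t,\xi})-e^tg_\gamma(z)|\leq1/2$ for all $\xi\in\Xi$ and all $\gamma$ admissible at $z$ with $h_\gamma(z)<-K$,
\item[(B)] the set of $\xi\in\Xi$ for which $x_{t,\xi}$ has a close approximation with $h_\gamma(z)>K$ has measure less than $|\Xi|/2$.
\end{itemize}
Indeed, the difference in (A) is $O(Ae^{h_\gamma(z)})$ by (P2). For (B), apply Lemma \ref{rare}(i) at $z$ with $r'=Ae^{-t}$ and $a=2e^{-t}$. A single pair then accounts for a proportion $O(e^{-h_\gamma(z)}/A)$ of the ball $\|\xi\|<A$, and by (P1) these proportions sum to $O(e^{-K}/A)$.\\

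\noindent Next we select $t$. For $M\geq1$, call $t$ \emph{$M$-bad} if some $\gamma$ admissible at $z$ satisfies
$$
h_\gamma(z)\leq0,\qquad h_\gamma(z)+t\geq M-1,\qquad1/2\leq e^tg_\gamma(z)\leq3.
$$
If $t\leq T$, such a pair has $h_\gamma(z)\geq-T$ and $|g_\gamma(z)|\leq e^{h_\gamma(z)-(M-3)}$. Each pair makes at most an interval of length $\log6$ bad. By Lemma \ref{rare}(ii) we can fix $M$ such that the set of $M$-bad $t$ has upper density less than $\mu_0/2$.

Let $O$ be the set of $x$ that satisfy (II) for $S$, and that satisfy (I) for $S$ as far as close approximations with $h_\gamma(x)\leq M$ are concerned. Condition (II) is open. The second condition fails on a locally finite union of closed sets, since the heights of close approximations are bounded below. So $O$ is open. It is also $\Lambda$-invariant and contains $\Omega(S)$. Choose an open $O'\subseteq E/\Lambda$ with closure in $O$ and $\mu(O')>\mu_0/2$. By \eqref{weyl}, applied to the complement of $O'$, the set of $t\geq 0$ with $z-tv\in O'$ has lower density greater than $\mu_0/2$. Hence there is a sequence of values $t\to\infty$ that are not $M$-bad and satisfy $z-tv\in O'$. We only use $t$ from this sequence. When $t$ is large, $x_{t,\xi}\in O$ for all $\xi\in\Xi$.\\

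\noindent Consider the close approximations $\gamma$ of $x_{t,\xi}$. Those with $h_\gamma(x_{t,\xi})\leq M$ only give marks at distance less than $\delta$ from $S$, because $x_{t,\xi}\in O$. There are none with $h_\gamma(x_{t,\xi})>M$ and $h_\gamma(z)<-K$, since by \eqref{heights} and (A) they would make $t$ an $M$-bad value. Outside the exceptional set in (B), there are none with $h_\gamma(z)>K$.

There remain the finitely many pairs that are admissible at $z$ and have $|h_\gamma(z)|\leq K$. Fix $\xi\in\Xi$ and let $t\to\infty$ in \eqref{blowup}. If $g_\gamma(z)\neq0$, then $|g_\gamma(x_{t,\xi})|\to\infty$. Otherwise $\gamma\in\mathcal Z$ and $g_\gamma(x_{t,\xi})\to L_\gamma\xi$. If $L_\gamma=L_0$, this limit is at distance less than $\delta$ from $s$. If $L_\gamma\neq L_0$, it lies outside $I$, because $L_0\xi\in I$ and $|L_\gamma\xi-L_0\xi|>\eta$. So for large $t$, these pairs only give marks at distance less than $\delta$ from $s$.

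For large $t$ the pair $\gamma_0$ also witnesses (II) for $s$ at $x_{t,\xi}$. Indeed, $z+e^{-t}\xi\in B_0$, while $b_{\alpha_0}(x_{t,\xi})\to\infty$ and $g_{\gamma_0}(x_{t,\xi})\to L_0\xi$.

By dominated convergence, there is a large $t$ for which the conclusions of the last two paragraphs hold for all $\xi\in\Xi$ outside a set of measure less than $|\Xi|/2$. For this $t$, we have $x_{t,\xi}\in\Omega(S\cup\{s\})$ for a set of $\xi$ of positive measure.
\end{proof}

Write $\tau=p/q$ with positive integers $p,q$. The finite sets
$$
\{qy'-py:\ y,y'\in U'\cap J\}\cap J',
$$
where $J$ and $J'$ range over bounded intervals of integers, form a definable family. We check that it is $\eta$-universal. Let $S$ be given, and let $\delta$ be small enough for Proposition \ref{coding}. By that proposition and Lemma \ref{ae}, some generic $x\in\Omega(S)$ is $R$-realized for every integer $R>1$. Choose witnesses $(\alpha,\beta)$ for (II), and an integer $R$ that exceeds all the corresponding values $b_\alpha(x)$ and $b_\beta(x)$. These values are greater than $1$. Take $Y_\nu$, $u^\nu_\alpha$ and $\mathcal F$ showing that $x$ is $CR$-realized, and put
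$$
V_\nu=\{qy'-py:\ y,y'\in U'\cap[Y_\nu,RY_\nu]\}\cap qY_\nu I.
$$
This is a member of the family. For every pair $\gamma=(\alpha,\beta)$,
$$
(qu^\nu_\beta-pu^\nu_\alpha)/(qY_\nu)\longrightarrow g_\gamma(x).
$$
Let $\nu$ be large. By (II) and Lemma \ref{filter}(i), every $s\in S$ is within $\delta$ of an element of $(qY_\nu)^{-1}V_\nu$. Conversely, by Lemma \ref{filter}(ii), every element of $V_\nu$ comes from a pair $\gamma\in\mathcal F^2$ with $\varphi_\alpha(x),\varphi_\beta(x)\geq\eps$ and $b_\alpha(x)\geq1$. As $\mathcal F$ is finite and $I$ is closed, only pairs with $g_\gamma(x)\in I$ contribute for large $\nu$. For these, $g_\gamma(x)$ is a mark of $x$. By (I), every element of $(qY_\nu)^{-1}V_\nu$ is within $\delta$ of $S$. Theorem A now follows from Lemma \ref{graphs}.\qed

\subsection*{An application of Theorem A to the smaller roots}
Let $u$ be a non-degenerate recurrence, and let $\lambda$ be a root of $u$ that is not a root of unity. Divide the minimal characteristic polynomial of $u$ by the minimal polynomial of $\lambda$, and call the quotient $\sum_{i=0}^lQ_iX^i\in\Z[X]$. The sequence
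$$
u^{[\lambda]}(n)=\sum_{i=0}^lQ_i\,u(n+i)
$$
is nonzero and is annihilated by the minimal polynomial of $\lambda$. So it is a simple, non-degenerate recurrence whose roots are the conjugates of $\lambda$. By Kronecker's theorem its growth rate exceeds $1$.

\begin{lem}\label{perron}
Let $w_1,\dots,w_r$ be non-degenerate recurrences with a common growth rate $\rho>1$, whose leading parts are positive constants. Let $\mathcal N$ be an expansion of $(\N,+)$ with a decidable theory. Suppose that, for each $j$ and each root $\lambda$ of $w_j$ that is not a root of unity, $\mathcal N$ defines the set of all non-negative values of some finite family of non-degenerate recurrences with growth rates greater than $1$ that contains $w_j$, $w_j^{[\lambda]}$ and $-w_j^{[\lambda]}$. Then the set of all roots of $w_1,\dots,w_r$ is of Perron type.
\end{lem}
\begin{proof}
The leading part of one of $\pm w_j^{[\lambda]}$ takes a positive value. By Theorem A(i), $\lambda$ has exactly one conjugate $\lambda^*$ of maximal modulus. Then $\lambda^*$ is real and $(\lambda^*)^2$ is a Perron number. By Theorem A(ii), $(\lambda^*)^2$ and $\rho$ are multiplicatively dependent. Let $\theta$ be one of the finitely many numbers $(\lambda^*)^2$. Each of them is a positive rational power of $\theta$. For sufficiently divisible $L$, every $(\lambda^*)^L$ is therefore a positive integer power of $\theta$, and every root of unity among the roots has $L$-th power $1$.
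\end{proof}

\subsection*{Proof of Theorem B}
Put $U=\N\cap u(\N)$ and suppose that the theory of $(\N,+,U)$ is decidable. If the growth rate $\rho$ is at most $1$, then all roots are roots of unity, and they form a set of Perron type. So let $\rho>1$.

The leading part $f$ takes a positive value. Otherwise $f(n)\to0$ along the set of $n$ with $u(n)>0$, and Lemma \ref{few} shows that this set has density zero. By Theorem A(i), $u$ has only one leading root, which must be $\rho$ or $-\rho$. In the first case let $w=u$. In the second case let $w$ be whichever of $u(2n)$ and $u(2n+1)$ is eventually positive; the other one is eventually negative. Then $w$ is non-degenerate, its leading part is a positive constant, and its roots are the roots of $u$ or their squares, respectively.

From some point on, $w$ lists $U$ in increasing order. Using the successor function of $U$, we can define $\{(w(n),\dots,w(n+l)):n\in\N\}$ for each $l$. So the set of non-negative values of $w$ and $\pm w^{[\lambda]}$ is definable. By Lemma \ref{perron}, the roots of $w$, and hence those of $u$, form a set of Perron type.

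For the last assertion, let $\theta$ and $L$ witness Perron type. Let $m$ be maximal such that $\lambda^L$ is conjugate to $\theta^m$ for some root $\lambda$. The set of roots is closed under conjugation, so $\rho^L=\theta^m$. Among the conjugates of $1,\theta,\dots,\theta^m$, only $\theta^m$ itself has this modulus. Thus all dominant roots have the same $L$-th power, and by non-degeneracy there is only one.\qed

\subsection*{Proof of Theorem C}
Let $\Gamma$ be the torsion-free group generated by the $L$-th powers of the roots. A simple recurrence with roots in $\Gamma$ is non-degenerate. By Kronecker's theorem, either it is constant or its growth rate exceeds $1$. In the second case its absolute value tends to infinity, by Fact \ref{growth}. In particular, a section that is bounded above is constant or eventually negative. The implication (ii)$\Rightarrow$(i) is clear.\\

Assume (iii), witnessed by $\theta$ and $L'$. Let $\Tr$ be the trace of $\Q(\theta)$ over $\Q$. Put $F(n)=\Tr(\theta^{n+n_0})$, with $n_0$ so large that $F$ is positive and increasing. Sem\"enov \cite{Sem} proved that $(\N,+,F)$ has a decidable theory if $F$ is effectively compatible with addition. This means that $F$ is ultimately periodic modulo every positive integer; that each sum $G(n)=\sum_ia_iF(n+m_i)$ with $a_i,m_i\in\Z$ either is bounded or satisfies $\pm G(n+m)\geq F(n)$ for all $n$, for some fixed sign and $m$; and that all these data can be computed. Our $F$ has these properties, as is also noted in \cite[Section 1]{KNO}. Indeed, $F$ is a recurrence, and $G(n)=\Tr(a\theta^n)$ for a computable $a\in\Q(\theta)$. So $G$ either vanishes or equals $a\theta^n$ up to an explicit error of smaller exponential order.

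Let $w$ be a section that is unbounded above, and let $0\leq c<L'$. The roots of $w(L'n+c)$ are conjugates of powers of $\theta$. This sequence is simple and has rational values, so conjugate roots have conjugate coefficients. Hence it is a finite sum
$$
w(L'n+c)=\sum_{m\geq0}\Tr(a_m\theta^{mn}),\qquad a_m\in\Q(\theta).
$$
Expressing the $a_m$ in the basis $\theta^{n_0+i}$, $0\leq i<\deg\theta$, turns this into a rational linear combination of the sequences $F(mn+i)$. So $w$ is definable in $(\Z,<,+,F)$. The positive part of each remaining section is eventually constant. Thus $u_1^+,\dots,u_k^+$ are definable in $(\N,+,F)$, and (ii) follows.\\

Now assume (i). Let $w_1,\dots,w_r$ be the sections that are unbounded above; we may suppose $r\geq1$. The set $U=\N\cap\bigcup_jw_j(\N)$ is definable. Apply Fact \ref{growth} to the sum of the dominant terms of $w_j$. For large $n$ this sum exceeds the rest of $w_j(n)$ in absolute value, so $w_j(n)$ has the sign of its leading part. Each leading part therefore takes a positive value. By Theorem A, each $w_j$ has just one dominant root, and the growth rates $\rho_j$ are pairwise multiplicatively dependent.

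Choose even $g_j>0$ such that all $\rho_j^{g_j}$ equal one number $\rho$. Replace $w_j$ by those sequences $w_j(g_jn+c)$, $0\leq c<g_j$, that are unbounded above. There is at least one, and its roots are exactly the $g_j$-th powers of the roots of $w_j$. This changes $U$ by a finite set, and if the new roots form a set of Perron type, then so do the old ones. So we may assume that $w_j(n)\sim c_j\rho^n$ with $c_j>0$ for every $j$.

Let $\lambda\neq1$ be a root of $w_j$, and let $Q_0,\dots,Q_l$ be the coefficients that define $w_j^{[\lambda]}$. The numbers $\rho^mc_{j'}/c_{j''}$, with $m\in\Z$ and $1\leq j',j''\leq r$, form a closed discrete subset of $(0,\infty)$ that is invariant under inversion. Take a rational $B>\rho^l$ outside it, and consider the definable set
$$
\{(y_0,\dots,y_l)\in U^{l+1}:\ y_0/B<y_i<By_0\text{ for all }i\}.
$$
Up to finitely many tuples, it is a finite union of sets of the form
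$$
\big\{\big(w_{j_0}(n+m_0),\dots,w_{j_l}(n+m_l)\big):n\in\N\big\}\qquad(m_0,\dots,m_l\in\N),
$$
and one of these is given by $j_i=j$ and $m_i=i$. Take its images under the two maps $\pm\sum_iQ_iy_i$, intersect them with $\N$, and form the union with $U$. Up to a finite set, the result is the set of non-negative values of a finite family of simple recurrences with roots in $\Gamma$. This family contains $w_j$ and $\pm w_j^{[\lambda]}$, and we may discard its constant members. Lemma \ref{perron} now gives (iii).\qed

\subsection*{Proof of Theorem D}
By Weil's theorem, $\#X(\F_{q^n})=q^n+1-\sum_i\lambda_i^n$, where the Frobenius eigenvalues $\lambda_i$ are algebraic integers all of whose conjugates have modulus $\sqrt q$. This is a simple recurrence, and all of its sections tend to infinity. The essential roots are $1$, $q^L$ and the $\lambda_i^L$. If $X$ is supersingular, they form a set of Perron type with $\theta=q$.

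Conversely, suppose that they form a set of Perron type. Then some power $\lambda_i^m$ with $m\geq1$ is conjugate to a Perron number. All its conjugates have the same modulus, so it has no other conjugate, and $\lambda_i^m=q^{m/2}$. Hence $X$ is supersingular. Now apply Theorem C.\qed

\section{Two remarks on optimality}

\subsection*{1} Theorem B needs some positivity assumption, since an eventually negative recurrence gives a finite predicate. The borderline case is that of a leading part with supremum $0$. A simple non-degenerate recurrence of this kind is eventually negative. This observation, which we used in the proof of Theorem C, underlies the algorithm of Ouaknine and Worrell \cite{OW} for ultimate positivity. Their algorithm also allows one to compute the essential roots. When roots are repeated, no algorithm is known that decides whether $\N\cap u(\N)$ is finite, and our results say nothing about the borderline case.

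\subsection*{2} The converse of Theorem B fails for repeated roots: the only root of $n^2$ is $1$, while the squares define multiplication over $(\N,+)$ (see \cite{Bu}). We do not know a classification of the recurrences with repeated roots of Perron type, and the following example shows a difficulty. Let $\theta$ be a Perron number, $F(n)=\Tr(\theta^n)$ and $u(n)=nF(n)$. Then $F$ is a rational linear combination of shifts of $u$, so $(\Z,<,+,\N\cap u(\N))$ defines the set of pairs $(F(n),nF(n))$. For rationals $0<a<b<1$, it can therefore express that there are infinitely many $n$ with
$$
(n+a)F(n)<F(m)<(n+b)F(n)\quad\text{for some }m.
$$
When $m-n=O(\log n)$, we have $F(m)/F(n)=\theta^{m-n}+o(1)$. So this sentence is true if the fractional parts of the powers of $\theta$ have a limit point in $(a,b)$, and false if they have none in $[a,b]$. A decision procedure would have to answer such questions about the distribution of $\theta^k$ modulo one, which are open for general Perron numbers.

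\end{document}
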